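\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\KOMAoptions{DIV=13}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Ga}{\Gamma}
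\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\wtd}{\widetilde}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Products of two Eisenstein series span all modular forms:
a short proof via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
We give a short proof of the theorem of Raum--Xia that modular forms of
weight~$k+l$ for congruence subgroups can be expressed by products of
Eisenstein series of fixed weights~$k$ and~$l$. It rests on one unfolding,
polynomial interpolation, and the injectivity of the Eichler--Shimura map.
Neither newforms nor nonvanishing theorems for $\rmL$-values are needed. For all
$k,l\ge1$, the level of the Eisenstein series is explicit and linear in the level
of the modular form, and products of exactly two Eisenstein series suffice.
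\\[.35em]
\textsf{\textbf{products of Eisenstein series $\cdot$ Eichler integrals $\cdot$
Rankin--Selberg method}}
\\[.15em]
\textsf{\textbf{MSC Primary: 11F11 $\cdot$ MSC Secondary: 11F67}}
}

\vspace{1.5em}
\addcontentsline{toc}{section}{Introduction}

\noindent
Rankin's formula~\cite{rankin} evaluates the scalar product of a Hecke eigenform
against a product of two Eisenstein series as a product of two $\rmL$-values.
Together with the Eichler--Shimura theorem, it shows that modular forms of
level~$1$ are spanned by products of at most two Eisenstein series; see
Kohnen--Zagier~\cite{kohnen-zagier}, and Bachmann--van
Ittersum~\cite{bachmann-van-ittersum} for a recent elementary proof. Higher
levels were treated by Borisov--Gunnells~\cite{bg-2001,bg-2003},
Khuri-Makdisi~\cite{khuri-makdisi}, Raum~\cite{raum}, and
Dickson--Neururer~\cite{dickson-neururer}, each time with the help of a
nonvanishing statement for $\rmL$-values.

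Let $\cE_k(N)$ be the span of the expansions at all cusps of the weight~$k$
Eisenstein series for~$\Ga_1(N)$, and let $\cE_k(N)\cdot\cE_l(N')$ be the span of
all products. Raum--Xia~\cite[Theorem~I]{raum-xia} showed that for all positive
integers $k$, $l$, $N$ there are $N_0$ and~$N_1$, explicit if $k+l\ge3$, such that
\begin{equation}
\label{eq:raum-xia}
\begin{aligned}
  \rmM_{k+l}(\Ga(N))
  &\subseteq \cE_{k+l}(N)+\cE_k(N_0)\cdot\cE_l(N_0),
\\
  \rmM_{k+l}(\Ga(N))
  &\subseteq \cE_k(\lcm(N_0,NN_1))\cdot\cE_l(\lcm(N_0,N_1)),
  \quad\text{if $k+l\ge3$.}
\end{aligned}
\end{equation}
Their proof uses vector-valued Hecke operators, newforms, Deligne's bound,
nonvanishing on the edge of the critical strip, and the results of Waldspurger,
Kohnen--Zagier, and Ono--Skinner on central values. The purpose of this paper is
to prove the following form of their theorem without any of these.

\begin{maintheorem}
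\label{thm:main}
Given positive integers $k$, $l$, and~$N$, set $w=k+l$. Then
\begin{equation}
\label{eq:main}
  \rmM_w(\Ga(N))
  \;\subseteq\;
  \cV:=\sum_{1\le t_1,t_2,t_3\le w}
  \cE_k(t_1t_2t_3N)\cdot\cE_l(t_1t_2t_3N).
\end{equation}
In particular, we have
\[
  \rmM_w(\Ga(N))\;\subseteq\;\cE_k(N_0)\cdot\cE_l(N_0)
  \quad\text{for}\quad
  N_0=N\lcm(1,\ldots,w)^3 .
\]
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item
The inclusion~\eqref{eq:main} is the combination of Theorems~\ref{thm:cusp}
and~\ref{thm:eisenstein}. It yields both lines of~\eqref{eq:raum-xia} with the
above~$N_0$ and any~$N_1$, also if $k=l=1$. Each individual product
in~\eqref{eq:main} has level at most~$w^3N$.

\item
Our explicit~$N_0$ differs from the one in Theorem~3.4 of the arXiv version
of~\cite{raum-xia}. We do not recover the values printed there, and they are not
valid in general. For $N=1$, $k=4$, $l=32$, the printed value is $N_0=3$. Both
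$\cE_4(3)$ and $\cE_{32}(3)$ are isomorphic to the doubly transitive permutation
representation of $\SL(\ZZ)$ on the four cusps of~$\Ga(3)$. The invariants in
$\cE_{36}(1)+\cE_4(3)\cdot\cE_{32}(3)$ therefore have dimension at most $1+2$,
while $\dim\rmM_{36}(\SL(\ZZ))=4$. The proof in~\cite{raum-xia} produces a sum
over the levels $MN'$ with $M$ up to a Sturm bound~$B$, and these have the common
multiple $N'\lcm(1,\ldots,B)$ rather than~$N'B$.

\item
Let $\rho$ be a finite dimensional representation of $\SL(\ZZ/N\ZZ)$. Applying
Theorem~\ref{thm:main} to each component and averaging, we see that
$(\cE_k(N_0)\otimes\cE_l(N_0)\otimes\rho)^{\SL(\ZZ)}$ maps onto the space
$\rmM_w(\rho)$ of vector-valued modular forms.

\item
For $k=l=1$ and $N\ge3$, the better value $N_0=N$ follows from
Khuri-Makdisi~\cite[Theorem~5.1]{khuri-makdisi}, whose proof employs Hecke
operators and nonvanishing of $\rmL$-values. We do not use this result.
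\end{enumerate}
\end{mainremark}

Our starting point is the classical argument in level~$1$. Given a cusp form~$f$
orthogonal to all products, one multiplies each eigenform component~$f_i$ of~$f$
by $\rmL(f_i,w-1)$, shows that the resulting form~$H$ has too many vanishing
periods to be nonzero, and concludes from $\rmL(f_i,w-1)\ne0$.
Borisov--Gunnells work with an analogue of~$H$ in higher level, and Ni~\cite{ni}
uses~$H$ for cusp forms of level~$1$ and Eisenstein series of fixed, distinct
weights. We replace~$H$ by a family~$H_\Phi$, defined by sums over integral
matrices. The relation between such sums and products of Eisenstein series is due
to Khuri-Makdisi--Raji~\cite[Proposition~2.5]{khuri-makdisi-raji}. We prove the
variant that we need in Lemma~\ref{la:unfolding}.

Three points distinguish the present proof from earlier ones. First, fixed
weights give access to only one period of~$H_\Phi$ along each geodesic. We move
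an endpoint of the geodesic and recover the Eichler integral of~$H_\Phi$ by
interpolation. This shows that $H_\Phi=0$, and it makes no difference whether the
period is central. Second, suitable Fourier coefficients of the~$H_\Phi$ are
values of the Eichler integral of~$f$. The lemma that gave $H_\Phi=0$ therefore
also gives $f=0$, which replaces the nonvanishing of $\rmL(f_i,w-1)$. Third,
Eisenstein series of weight~$w$ arise by another interpolation, from traces of a
single elliptic function. No analysis of constant terms is required.

\section{Preliminaries}

Throughout, $k,l\ge1$ and $w=k+l$. We write $e(z)=\exp(2\pi iz)$, and $y$ for the
imaginary part of a point~$\tau$ in the upper half plane~$\HS$. Set
$\mu_M=[\SL(\ZZ):\Ga(M)]$ and
\[
  T=\smat1101,\qquad S=\smat0{-1}10,\qquad \eta=\smat100{-1}.
\]

\subsection{Modular forms}

For $A=\smat abcd\in\GL(\QQ)$, we let $(h|_jA)(z)=(cz+d)^{-j}h(Az)$, without a
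power of the determinant. We omit the subscript if $j=w$. The Petersson product
\[
  \langle f,g\rangle
  =\frac1{\mu_M}\int_{\Ga(M)\backslash\HS}f(\tau)\ov{g(\tau)}\,y^{w-2}\,dx\,dy
\]
does not depend on the common level $M\ge3$ of $f$ and~$g$, and it is
$\SL(\ZZ)$-invariant. A cusp form $h=\sum_{\nu\in\QQ_{>0}}c(\nu)e(\nu\tau)$ has
the $\rmL$-series $\rmL(h,s)=\sum c(\nu)\nu^{-s}$, which is entire because
\begin{equation}
\label{eq:mellin}
  \int_0^\infty h(iy)\,y^{s-1}\,dy=(2\pi)^{-s}\,\Ga(s)\,\rmL(h,s).
\end{equation}

\subsection{Eisenstein series}

We recall standard facts from~\cite{hecke}; see also \cite[Section~7.2]{miyake}
and~\cite[Section~9]{shimura-2007}. Elements $p=(p_1,p_2)$ of~$\ZZ^2$ are viewed
as columns, and we write $p(\tau)=p_1-p_2\tau$. For $j,M\ge1$ and
$u\in(\ZZ/M\ZZ)^2$, the series
\[
  G_{j,M,u}(\tau,s)
  =\sum_{0\ne p\equiv u\;(\mathrm{mod}\,M)}p(\tau)^{-j}\,y^s\,|p(\tau)|^{-2s}
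\]
continues to an entire function of~$s$, of moderate growth at all cusps locally
uniformly in~$s$. Its value at $s=0$ is denoted by $G_{j,M,u}$. For
$\ga\in\SL(\ZZ)$ and $t\ge1$, the definition gives
\begin{equation}
\label{eq:relations}
  G_{j,M,u}|_j\ga=G_{j,M,\ga^{-1}u},\qquad
  G_{j,M,u}=\sum_{\substack{u'\;(\mathrm{mod}\,tM)\\u'\equiv u\;(\mathrm{mod}\,M)}}
  G_{j,tM,u'},\qquad
  G_{j,tM,0}=t^{-j}G_{j,M,0}.
\end{equation}
Up to a term that depends only on~$y$, the function $G_{j,M,(b,d)}(\tau)$ equals
\begin{equation}
\label{eq:fourier-G}
  \frac{(2\pi i/M)^j}{(j-1)!}\sum_{m,n\ge1}m^{j-1}
  \Big(1_{n\equiv d}\;e\big(\tfrac{-mb}M\big)
  +(-1)^j\,1_{n\equiv-d}\;e\big(\tfrac{mb}M\big)\Big)\,
  e\big(\tfrac{mn\tau}M\big),
\end{equation}
with congruences modulo~$M$. The space of holomorphic Eisenstein series for
$\Ga(M)$ is spanned by the $G_{j,M,u}$ if $j\ne2$, and by the
$G_{2,M,u}-G_{2,M,0}$ if $j=2$. It coincides with $\cE_j(M)$, since every~$u$ is
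$\SL(\ZZ)$-equivalent to a vector fixed by~$\Ga_1(M)$. We have
$\cE_j(M)\subseteq\cE_j(tM)$, and $\rmM_w(\Ga(N))$ is the orthogonal direct sum
of $\cE_w(N)$ and the space $\rmS_w(\Ga(N))$ of cusp forms.

\subsection{The Eichler--Shimura map}
\label{ssec:eichler-shimura}

To avoid parity conditions, we work on both half planes. A \emph{two-sided cusp
form} of level~$M$ is a function~$h$ on $\CC\setminus\RR$ such that the
restrictions of $h$ and $h|\eta$ to~$\HS$ lie in $\rmS_w(\Ga(M))$. For
$g\in\GL(\QQ)$, the function $h|g$ is then a two-sided cusp form of some level.
We view ordinary cusp forms as two-sided ones that vanish on the lower half plane.

Given $r,r'\in\QQ\cup\{\infty\}$, let $\int_{[r,r']}$ be the sum of the integrals
along the geodesic from $r$ to~$r'$ in~$\HS$ and along its complex conjugate. For
the product of~$h$ and a polynomial, Cauchy's theorem gives
$\int_{[r,r']}=\int_{[r,\infty]}-\int_{[r',\infty]}$. The \emph{Eichler integral}
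of~$h$ is the function
\[
  \wtd h(x)=\int_{[x,\infty]}h(z)\,(z-x)^{w-2}\,dz,\qquad x\in\QQ .
\]
For $\delta\in\SL(\ZZ)$ and $x\ne\delta^{-1}\infty$, the substitution
$z\mapsto\delta z$ shows that
\begin{equation}
\label{eq:period-polynomial}
  \wtd{h|\delta}\,(x)-\big(\wtd h|_{2-w}\delta\big)(x)
  =\int_{[\delta^{-1}\infty,\infty]}(h|\delta)(z)\,(z-x)^{w-2}\,dz,
\end{equation}
which is a polynomial in~$x$ of degree at most $w-2$.

For $\delta\in\Ga(M)$, these polynomials form the Eichler--Shimura cocycle of the
pair consisting of the holomorphic cusp form $h(\tau)$ and the antiholomorphic
cusp form $h(\ov\tau)$. The Eichler--Shimura map
$\rmS_w(\Ga(M))\oplus\ov{\rmS_w(\Ga(M))}\to H^1(\Ga(M),\CC[x]_{\le w-2})$ is
injective; this is the complexification of~\cite[Theorem~8.4]{shimura-1971}.
Explicitly: \emph{if there is a polynomial~$P$ of degree at most $w-2$ such
that~\eqref{eq:period-polynomial} equals $P-P|_{2-w}\delta$ for all
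$\delta\in\Ga(M)$, then $h=0$.}

\section{Periods and Eichler integrals}

In this section $h$ is a two-sided cusp form. The first lemma passes from periods
of one fixed type to the Eichler integral. The functions $\alpha$ and~$\beta$ in
it are needed only to accommodate Eisenstein series of weight~$2$.

\begin{lemma}
\label{la:interpolation}
Let $\alpha$ and~$\beta$ be periodic functions on~$\ZZ$, with $\alpha=0$ if
$k=1$. Assume that
\[
  \int_{[x,x+t]}h(z)\,(x+t-z)^{k-1}(z-x)^{l-1}\,dz
  =\alpha(x)\,t^{k-1}+\beta(x+t)\,t^{l-1}
\]
for all integers $x$ and $1\le t\le w$. Then $\wtd h$ is constant on~$\ZZ$.
\end{lemma}

\begin{proof}
Consider the following polynomials in~$t$, of degree less than $k$ and~$l$,
respectively:
\begin{align*}
  P_x(t)&=\int_{[0,\infty]}h(x+z)\,(t-z)^{k-1}z^{l-1}\,dz-\alpha(x)\,t^{k-1},\\
  Q_x(t)&=\int_{[0,\infty]}h(x+z)\,(-z)^{k-1}(z+t)^{l-1}\,dz+\beta(x)\,t^{l-1}.
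\end{align*}
When we split the path at~$\infty$, the assumption becomes $P_x(t)=Q_{x+t}(t)$
for $1\le t\le w$. Both families have a common period~$M$ in~$x$, so we can write
$P_x=\sum_\omega\omega^xP^\omega$ and $Q_x=\sum_\omega\omega^xQ^\omega$, where
$\omega$ runs through the $M$-th roots of unity. We obtain
\[
  P^\omega(t)-\omega^tQ^\omega(t)=0\quad\text{for $t=1,\ldots,w$.}
\]
The left hand side satisfies the linear recurrence with characteristic polynomial
$(X-1)^k(X-\omega)^l$, which has order~$w$. Hence it vanishes for all $t\ge1$.
Taking $t\equiv0$ and $t\equiv1$ modulo~$M$, we find that
$P^\omega=Q^\omega=\omega Q^\omega$. Thus $P^\omega=0$ for $\omega\ne1$, and
$P_x(0)=(-1)^{k-1}\wtd h(x)$ is independent of~$x$.
\end{proof}

The second lemma will be applied twice. In weight~$2$, it is close to the way in
which Shimura~\cite{shimura-1977} obtains nonzero twisted $\rmL$-values from
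periods.

\begin{lemma}
\label{la:vanishing}
Assume that $\wtd{h|\ga}$ is constant on $\frac1t\ZZ$ for all $\ga\in\SL(\ZZ)$
and $1\le t\le w$. Then $h=0$.
\end{lemma}

\begin{proof}
The function $F_\ga=\wtd{h|\ga}-\wtd{h|\ga}(0)$ vanishes on $\frac1t\ZZ$ for
$1\le t\le w$. By~\eqref{eq:period-polynomial}, the difference
$F_{\ga\delta}-F_\ga|_{2-w}\delta$ is a polynomial of degree at most $w-2$. If
$\delta=S$ or $\delta=T$, it vanishes at $x=1,\ldots,w$, since $\delta x$ is
$-1/x$ or $x+1$, and so it is zero. Every $\delta\in\SL(\ZZ)$ is a word in $S$
and~$T$, and therefore $F_\delta=F_1|_{2-w}\delta$ away from finitely many points.

If $h$ has level~$M$ and $\delta\in\Ga(M)$, then $F_\delta=F_1$. This means that
$\wtd h-\wtd h|_{2-w}\delta=P-P|_{2-w}\delta$ for the constant polynomial
$P=\wtd h(0)$. By Section~\ref{ssec:eichler-shimura}, we have $h=0$.
\end{proof}

\section{Cusp forms}

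Fix $f\in\rmS_w(\Ga(N))$, extended by zero to the lower half plane, and write
$f|\ga=\sum_\nu c_\ga(\nu)e(\nu\tau)$ for $\ga\in\SL(\ZZ)$. We say that
$\Phi:\Mat(\ZZ)\to\CC$ has period~$M$ if $N$ divides~$M$ and $\Phi(A)$ depends
only on $A$ modulo~$M$. We write $\Phi(u,v)$ for its value at the matrix with
columns $u$ and~$v$. For nonsingular $g\in\Mat(\ZZ)$, let
$\Phi_g(A)=\Phi(Ag^{-1})$ if $Ag^{-1}$ is integral, and $\Phi_g(A)=0$ otherwise.
Then $\Phi_g$ has period $M|\det g|$. Define
\[
  H_\Phi(z,s)
  =\frac1{\mu_M}\sum_{\substack{A\in\Ga(M)\backslash\Mat(\ZZ)\\\det A\ne0}}
  \Phi(A)\,|\det A|^{-s}\,(f|A)(z).
\]
This is independent of the choice of period~$M$, and substituting $Ag$ for~$A$
gives
\begin{equation}
\label{eq:equivariance}
  H_{\Phi_g}(\,\cdot\,,s)=|\det g|^{-s}\,H_\Phi(\,\cdot\,,s)|g .
\end{equation}

\begin{lemma}
\label{la:H}
The series $H_\Phi(\,\cdot\,,s)$ converges for large $\mathrm{Re}(s)$ and
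continues to an entire family of two-sided cusp forms of level~$M$. For $z\in\HS$
and large $\mathrm{Re}(s)$, we have
\begin{equation}
\label{eq:fourier-H}
  H_\Phi(z,s)
  =\frac1{M\mu_M}\sum_{\ga,\,b}\;\sum_{a,d,m\ge1}
  \Phi\big(\ga\smat ab0d\big)\,a^{-s}\,d^{1-w-s}\,
  c_\ga\big(\tfrac{dm}M\big)\,e\big(\tfrac{m(az+b)}M\big),
\end{equation}
where $\ga$ runs through $\Ga(M)\backslash\SL(\ZZ)$ and $b$ through $\ZZ/M\ZZ$.
\end{lemma}

\begin{proof}
By~\eqref{eq:equivariance} with $g=\eta$, it suffices to consider $z\in\HS$,
where only positive determinants contribute. The matrices $\ga\smat ab0d$ with
$a,d\ge1$ and $0\le b<dM$ represent each $\Ga(M)$-orbit of positive determinant
$M$ times. Since $(f|A)(z)\ll(\det A\cdot\mathrm{Im}\,z)^{-w/2}$, the series
converges for $\mathrm{Re}(s)>2$ to a $\Ga(M)$-invariant function of size
$O((\mathrm{Im}\,z)^{-w/2})$, that is, to a cusp form. Insert the Fourier
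expansion of $f|\ga$. The sum over~$b$ in a fixed class modulo~$M$ retains the
terms with $d\mid M\nu$ and multiplies them by~$d$. This
gives~\eqref{eq:fourier-H}.

Each Fourier coefficient in~\eqref{eq:fourier-H} is a finite sum of series
$a^{-s}\sum_d\phi(d)\,c_\ga(dm/M)\,d^{1-w-s}$ with periodic~$\phi$. Expanding
$n\mapsto1_{m\mid n}\,\phi(n/m)$ in additive characters, we write such a series,
up to an exponential factor, as a linear combination of the entire functions
$\rmL((f|\ga)(\,\cdot+r),w-1+s)$ with $r\in\QQ$. The continuation follows,
because finitely many Fourier coefficients serve as coordinates on
$\rmS_w(\Ga(M))$.
\end{proof}

We set $H_\Phi=H_\Phi(\,\cdot\,,0)$, so that $H_{\Phi_g}=H_\Phi|g$. Products of
Eisenstein series enter through
\[
  I(\Phi)=\sum_{u,v\;(\mathrm{mod}\,M)}\Phi(u,v)\,
  \big\langle f,\,G_{l,M,u}\,G_{k,M,v}\big\rangle,
\]
which is independent of the period~$M$ by~\eqref{eq:relations}. The next lemma is
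a form of~\cite[Proposition~2.5]{khuri-makdisi-raji}, where both Eisenstein
series are unfolded. We unfold only one.

\begin{lemma}
\label{la:unfolding}
There is a constant $\kappa\ne0$, depending only on $k$ and~$l$, such that
\[
  I(\Phi)=\kappa\int_{[0,\infty]}H_\Phi(z)\,z^{l-1}\,dz .
\]
\end{lemma}

\begin{proof}
Choose a period $M\ge3$. Replacing $G_{l,M,u}$ by $G_{l,M,u}(\,\cdot\,,\ov s)$ in
$I(\Phi)$ defines an entire function $I(\Phi,s)$. Let $s$ be real and large, and
expand these Eisenstein series as sums over nonzero $p\in\ZZ^2$. The vectors
$p=\ga\binom a0$ with $a\ge1$ and $\ga\in\Ga(M)\backslash\SL(\ZZ)$ represent each
$\Ga(M)$-orbit $M$ times, and the stabilizer of~$p$ is generated by
$\ga T^M\ga^{-1}$. Writing $v=\ga\binom bd$, we obtain by unfolding
and~\eqref{eq:relations} that
\[
  I(\Phi,s)
  =\frac1{M\mu_M}\sum_{\ga,\,a}\;\sum_{b,d\;(\mathrm{mod}\,M)}
  \frac{\Phi\big(\ga\smat ab0d\big)}{a^{l+2s}}
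  \int_0^\infty\!\!\int_0^M(f|\ga)\;\ov{G_{k,M,(b,d)}}\;y^{w+s-2}\,dx\,dy .
\]
Insert~\eqref{eq:fourier-G}, and replace $(b,d)$ by $(-b,-d)$ in its second
summand. With $\kappa_0(s)=(-2\pi i)^k(4\pi)^{1-w-s}\,\Ga(w+s-1)/(k-1)!$, the
result is
\[
  \frac{\kappa_0(s)}{M\mu_M}\sum_{\ga,\,b}\;\sum_{a,d,m\ge1}
  \big(\Phi+(-1)^k\Phi_\eta\big)\big(\ga\smat ab0d\big)\,
  a^{-l-2s}\,d^{1-w-s}\,\big(\tfrac mM\big)^{-l-s}\,
  c_\ga\big(\tfrac{dm}M\big)\,e\big(\tfrac{mb}M\big).
\]
Comparison with~\eqref{eq:fourier-H} shows that
\[
  I(\Phi,s)=\kappa_0(s)\Big(\rmL\big(H_\Phi(\,\cdot\,,s),\,l+s\big)
  +(-1)^k\,\rmL\big(H_\Phi(\,\cdot\,,s)|\eta,\,l+s\big)\Big).
\]
By Lemma~\ref{la:H}, this identity continues to $s=0$. Since
$(H_\Phi|\eta)(z)=(-1)^wH_\Phi(-z)$, Equation~\eqref{eq:mellin} identifies the
two summands with the integrals of $H_\Phi(z)z^{l-1}$ from $0$ to~$i\infty$ and
from $0$ to~$-i\infty$, both multiplied by $(-2\pi i)^l/\Ga(l)$.
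\end{proof}

\begin{lemma}
\label{la:constant}
Let $k\ge l$, and let $\Phi$ have period~$M$. If $f$ is orthogonal to
$\cE_k(tM)\cdot\cE_l(tM)$ for all $1\le t\le w$, then $\wtd{H_\Phi}$ is constant
on~$\ZZ$.
\end{lemma}

\begin{proof}
Given integers $x$ and $1\le t\le w$, consider the matrix $g=\smat{x+t}x11$ of
determinant~$t$. Lemma~\ref{la:unfolding}, the relation $H_{\Phi_g}=H_\Phi|g$,
and the change of variables $z\mapsto gz$ yield
\begin{equation}
\label{eq:moving-endpoint}
  \int_{[x,x+t]}H_\Phi(z)\,(x+t-z)^{k-1}(z-x)^{l-1}\,dz
  =\kappa^{-1}\,t^{w-1}\,I(\Phi_g).
\end{equation}
The function $\Phi_g$ has period~$tM$. If $k,l\ne2$, we thus have $I(\Phi_g)=0$,
and Lemma~\ref{la:interpolation} applies with $\alpha=\beta=0$.

In weight~$2$, we must subtract from $G_{2,tM,u}$ its average over~$u$ to obtain
an element of $\cE_2(tM)$. Let $\pi_1$ be the operator that averages a periodic
function over the first column if $l=2$, and $\pi_1=0$ otherwise. Let $\pi_2$
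average over the second column if $k=2$, and $\pi_2=0$ otherwise. Our assumption
gives $I((1-\pi_2)(1-\pi_1)\Phi_g)=0$, that is,
\[
  I(\Phi_g)=I\big((1-\pi_2)\pi_1\Phi_g\big)+I(\pi_2\Phi_g).
\]
Now $\Phi_g(u,v)$ vanishes unless $u-v=tp$ with $p\in\ZZ^2$, in which case
\[
  \Phi_g(u,v)=\Phi(p,\,v-xp)=\Phi(p,\,u-(x+t)p).
\]
Hence $t^2\pi_1\Phi_g$ depends on $(x,t)$ only through $x$ modulo~$M$, and
$t^2\pi_2\Phi_g$ only through $x+t$ modulo~$M$.
Therefore~\eqref{eq:moving-endpoint} equals $t^{w-3}(\alpha(x)+\beta(x+t))$ for
periodic $\alpha$ and~$\beta$. If $\alpha\ne0$, then $l=2$, so that $w-3=k-1$ and
$k\ge2$. If $\beta\ne0$, then $k=2$ and $w-3=l-1$. Thus
Lemma~\ref{la:interpolation} applies again.
\end{proof}

\begin{theorem}
\label{thm:cusp}
With $\cV$ as in~\eqref{eq:main}, we have
$\rmM_w(\Ga(N))\subseteq\cE_w(N)+\cV$.
\end{theorem}

\begin{proof}
By symmetry, we may assume that $k\ge l$. It suffices to show that the orthogonal
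projection of $\cV^{\Ga(N)}$ to $\rmS_w(\Ga(N))$ is onto. Let
$f\in\rmS_w(\Ga(N))$ be orthogonal to $\cV^{\Ga(N)}$. Since $\SL(\ZZ)$ acts
on~$\cV$ through a finite quotient, averaging over $\Ga(N)$ shows that $f$ is
orthogonal to~$\cV$. We have to prove that $f=0$.

Fix $1\le t_1\le w$, and let $\Phi$ have period $M=t_1N$. For $\ga\in\SL(\ZZ)$
and $1\le t_2\le w$, set $g=\ga\smat100{t_2}$. Then $\Phi_g$ has period
$t_1t_2N$, and Lemma~\ref{la:constant} shows that
\[
  \wtd{H_{\Phi_g}}(x)=t_2^{-1}\;\wtd{H_\Phi|\ga}\,(x/t_2)
\]
is constant on~$\ZZ$. Lemma~\ref{la:vanishing} implies that $H_\Phi=0$.

Given $r\in\frac1{t_1}\ZZ$, we now choose $\Phi(A)=e(rd/N)$ if
$A\equiv\smat100d$ modulo~$M$ for some~$d$, and $\Phi(A)=0$ otherwise. Consider
the coefficient of $e(z/N)$ in~\eqref{eq:fourier-H}, which collects the terms
with $am=t_1$. In a nonzero term, $a$ is a unit modulo~$M$ and divides~$M$, so
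that $a=1$ and $m=t_1$. Moreover, $\ga\equiv T^j$ and $b\equiv-jd$ for one of the
$M$ classes $j$ modulo~$M$, and then $c_\ga(d/N)\,e(b/N)=c_1(d/N)$. The
coefficient therefore equals
\[
  \frac1{\mu_M}\sum_{d\ge1}e\big(\tfrac{rd}N\big)\,c_1\big(\tfrac dN\big)\,d^{1-w-s}
  =\frac{N^{1-w-s}}{\mu_M}\;\rmL\big(f(\,\cdot+r),\,w-1+s\big).
\]
By~\eqref{eq:mellin}, its value at $s=0$ is a nonzero multiple of $\wtd f(r)$.
Since $H_\Phi=0$, we conclude that $\wtd f$ vanishes on $\frac1{t_1}\ZZ$ for all
$1\le t_1\le w$. The same holds for every $f|\ga$ with $\ga\in\SL(\ZZ)$, which is
also orthogonal to~$\cV$. A second application of Lemma~\ref{la:vanishing} gives
$f=0$.
\end{proof}

\section{Eisenstein series}

It remains to show that $\cE_w(N)\subseteq\cV$. We use partial fractions of
elliptic functions, a source of identities between Eisenstein series that goes
back to Eisenstein; see~\cite{weil} and~\cite{khuri-makdisi}.

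Let $\zeta$ and~$\wp$ be the Weierstrass functions of the lattice
$\Lambda=\ZZ+\ZZ\tau$, and let $\lambda:\CC\to\CC$ be the $\RR$-linear map for
which $\zeta-\lambda$ is $\Lambda$-periodic. Set
\[
  Z_1=\zeta-\lambda,\qquad Z_2=\wp,\qquad
  Z_j(\xi)=\sum_{\omega\in\Lambda}(\xi+\omega)^{-j}\quad\text{for $j\ge3$.}
\]
The only singularity of $Z_j$ on $\CC/\Lambda$ is at~$0$, with principal
part~$\xi^{-j}$. At a nonzero $M$-torsion point $z=u(\tau)/M$, which we view as a
function of~$\tau$, we have the classical formulas
\begin{equation}
\label{eq:torsion-values}
  Z_j(z)=M^j\,G_{j,M,u}\quad\text{if $j\ne2$},\qquad
  Z_2(z)=M^2\,(G_{2,M,u}-G_{2,M,0});
\end{equation}
see, for instance, Corollary~2.6 and Section~3 of~\cite{khuri-makdisi}. In
particular, $Z_j(z)\in\cE_j(M)$.

\begin{lemma}
\label{la:torsion}
Let $M\ge2$, and let $z$ run through the nonzero $M$-torsion points of
$\CC/\Lambda$. For all $j,t\ge1$, we have $\sum_{t\xi=z}Z_j(\xi)=t^jZ_j(z)$,
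where $\xi\in\CC/\Lambda$. The $Z_w(z)$ span $\cE_w(M)$, and $\sum_zZ_2(z)=0$.
\end{lemma}

\begin{proof}
The two identities follow by inserting~\eqref{eq:torsion-values}
into~\eqref{eq:relations}. By~\eqref{eq:torsion-values}, the span of the $Z_w(z)$
contains all generators of $\cE_w(M)$, except possibly $G_{w,M,0}$ if $w\ge3$. In
that case, \eqref{eq:relations} gives $\sum_zZ_w(z)=M^w(M^w-1)\,G_{w,M,0}$.
\end{proof}

\begin{theorem}
\label{thm:eisenstein}
We have
\[
  \cE_w(N)\;\subseteq\;\cV':=\sum_{t=1}^w\cE_k(4tN)\cdot\cE_l(4tN)
  \;\subseteq\;\cV .
\]
\end{theorem}

\begin{proof}
The second inclusion follows by taking $t_1=t_2=2$ in~\eqref{eq:main}. For the
first one, set $R_j=Z_j$ if $j\ge2$, and $R_1(\xi)=Z_1(\xi)-Z_1(\xi+\frac12)$.
These are elliptic functions, and $R=R_kR_l$ has poles at most at $0$
and~$\frac12$. Subtracting principal parts, we find that
\[
  R(\xi)=C+\sum_{j=1}^w\Big(a_j\,Z_j(\xi)+b_j\,Z_j\big(\xi+\tfrac12\big)\Big)
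\]
with coefficients that depend only on~$\tau$. Here the right hand side is
meromorphic in~$\xi$, because $a_1+b_1=0$ by the residue theorem. We have
$a_w=1$. Further, $b_w=0$ if $w\ge3$, and $b_w=1$ if $w=2$.

Let $z$ be a nonzero $2N$-torsion point and $t\in\{2,4,\ldots,2w\}$. The
solutions of $t\xi=z$ are nonzero $2tN$-torsion points, and they are permuted by
$\xi\mapsto\xi+\frac12$. Lemma~\ref{la:torsion} gives
\[
  \sum_{t\xi=z}R_k(\xi)\,R_l(\xi)=C\,t^2+\sum_{j=1}^w(a_j+b_j)\,Z_j(z)\,t^j .
\]
As a function of~$\tau$, the left hand side lies in~$\cV'$
by~\eqref{eq:torsion-values}. The right hand side is a polynomial in~$t$ of
degree at most~$w$ without constant term. Its coefficients are thus fixed
rational linear combinations of its values at $t=2,4,\ldots,2w$, and they lie
in~$\cV'$ as well.

If $w\ge3$, the coefficient of~$t^w$ is $Z_w(z)$. If $w=2$, it is $C+2Z_2(z)$,
and summing over~$z$ shows that $C\in\cV'$. In both cases $Z_w(z)\in\cV'$ for
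all~$z$, and these functions span $\cE_w(2N)\supseteq\cE_w(N)$.
\end{proof}

\end{document}
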